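\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\newcommand{\PP}{\mathbb P}
\newcommand{\PV}{\check{\mathbb P}^3}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\FF}{\mathcal F}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\rk}{rk}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\title{Conics Touching a Quartic Surface with Arbitrary Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $B$ be a complex quartic surface with isolated singularities, and let $r$ be the rank of the divisor class group of the double solid branched along $B$. We show that the space of conics having even contact with $B$ has exactly $r(r^2+5)/6$ irreducible components, with one more if $B$ is a cone or a symmetroid with $r=1$. For an arbitrary quartic surface there are at most $93$ components, and at most $63$ if it is not a cone. Both bounds are attained.
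\end{abstract}

\section{Introduction}

Let $B\subset\PP^3$ be the complex surface defined by a quartic form $F\neq0$, and let $\pi:Z\to\PP^3$ be the double solid $w^2=F$. A conic on which $F$ is a square lifts to $Z$ and is said to \emph{touch} $B$. Such conics occur in twistor theory: certain twistor spaces are small resolutions of double solids with 13 nodes \cite{KK}, and their general twistor lines project to touching conics. For the real 13-nodal quartics of that theory, Hadan \cite{Ha} studied the parameter space $X$ of touching conics. He proved that the part of $X$ lying over the planes transversal to $B$ has ten irreducible components. He exhibited four further components of $X$ and conjectured that there are no others.\footnote{His later article \cite{Ha2}, which I have not been able to consult, concerns the same subject.}

Conics on smooth quartic double solids are well understood, cf.\ \cite{We,BLRT}. Okamura \cite{Ok} found two components of embedded conics on the Artin--Mumford double solid. There $B$ is a general \emph{symmetroid}, that is, $F$ is the determinant of a symmetric $4\times4$ matrix of linear forms. For normal $B$ other than cones, Prokhorov \cite{Pr} classified the class groups $\Cl(Z)$ by root systems and counted the planes in $Z$; see also Kuznetsov and Prokhorov \cite{KP}. This does not determine the components of $X$, since a smooth double solid and the Artin--Mumford solid have the same class group. The double tangents of singular quartics are studied in \cite{DK}.

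We determine the components of the whole space $X$ for every quartic that has a transversal plane, that is, for every normal quartic.

\begin{theorem}\label{main}
Let $B$ be a normal quartic surface and $r=\rk\Cl(Z)$. Then $X$ has exactly
\[
\binom r1+\binom r2+\binom r3=\frac{r(r^2+5)}6
\]
irreducible components, except in two cases, in which it has one more: $B$ is a cone (then $r=8$), or $B$ is a symmetroid and $r=1$.
\end{theorem}

The components are described in Theorem~\ref{list}. Hadan's quartics have $r=4$, and his conjecture follows. Without any hypothesis on the singularities we obtain optimal bounds.

\begin{theorem}\label{bound}
For every quartic surface $B$, reduced or not, $X$ has at most $93$ irreducible components, with equality exactly for cones over smooth curves. If $B$ is not a cone, then $X$ has at most $63$ components, with equality exactly for the 16-nodal Kummer surfaces.
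\end{theorem}

From \cite{Ha} we take the idea of fibring $X$ over the space $\PV$ of planes and studying the monodromy of the del Pezzo surfaces $Z_H=\pi^{-1}(H)$. Section~\ref{prelim} contains a dimension estimate and the combinatorics of $E_7$. Section~\ref{plane} describes all fibres of $X\to\PV$. In Section~\ref{mono} we prove that the monodromy group of a normal quartic other than a cone is the Weyl group of an irreducible root system, and we identify that system. The two theorems are deduced in Section~\ref{conics}.

\section{Preliminaries}\label{prelim}

\subsection{Touching conics}

Let $P\to\PV$ be the $\PP^5$-bundle of conics in $\PP^3$, and let $P^\circ\subset P$ be the open set of reduced conics. A reduced conic $C$ is \emph{touching} if $F|_C=V^2$ for some $V\in H^0(\OO_C(2))$, possibly zero. This is the condition used in \cite[Section 3]{Ha}. Let $X^\circ\subset P^\circ$ be the set of touching conics and $X$ its closure in $P$. Thus, as in \cite{Ha}, components consisting of double lines are discarded.

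A line on which $F$ is a square is a \emph{double tangent}, and a plane on which $F$ is a square is a \emph{trope}; again zero counts as a square. A line pair is touching exactly when both lines are double tangents, because the signs of the square roots can be matched at the common point. A \emph{vertex} of $B$ is a point of multiplicity four, and $B$ is a \emph{cone} if it has one.

\begin{lemma}\label{dim}
The set $X^\circ$ is closed in $P^\circ$, and every component of $X$ has dimension at least $4$. Every component of the variety of double tangents has dimension at least $2$.
\end{lemma}

\begin{proof}
Let $E_k\to P^\circ$ be the vector bundle of rank $2k+1$ with fibres $H^0(\OO_C(k))$. The squaring map $E_2\to E_4$ is homogeneous. It vanishes only on the zero section, since $C$ is reduced, so it is finite. The preimage of the section $F$ is locally given by $9$ equations on a smooth variety of dimension $13$, is finite over $P^\circ$, and has image $X^\circ$. For lines the same argument gives $5$ equations in dimension $7$.
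\end{proof}

\subsection{Root subsystems of $E_7$}

Let $\Lambda$ be the Picard lattice of a weak del Pezzo surface of degree two, with anticanonical class $h$. Put
\[
\Phi=\{\alpha\in\Lambda: \alpha^2=-2,\ \alpha h=0\},\qquad
\Psi=\{e-\tfrac12h: e\in\Lambda,\ e^2=-1,\ eh=1\}.
\]
These are the $126$ roots and the $56$ minuscule weights of $E_7$. The isometries of $\Lambda$ fixing $h$ form the Weyl group $W(\Phi)$, generated by the reflections $s_\delta(x)=x+(x\delta)\delta$; see \cite[\S8.2]{Do}. A bar denotes the quotient by $\pm1$, so $|\bar\Phi|=63$ and $|\bar\Psi|=28$. By Cauchy--Schwarz,
\begin{equation}\label{cs}
x\delta\in\{0,\pm1\}\qquad\text{for }\delta\in\Phi\text{ and }x\in\Psi\cup(\Phi\setminus\{\pm\delta\}).
\end{equation}
A \emph{subsystem} is a subset of $\Phi$ stable under its own reflections.

\begin{lemma}\label{minuscule}
Let $\Sigma$ be a subsystem. Two elements of $\Psi$, or of $\Phi\setminus\Sigma$, which are congruent modulo $\ZZ\Sigma$ are conjugate under $W(\Sigma)$.
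\end{lemma}

\begin{proof}
Their components orthogonal to $\Sigma$ agree. By (\ref{cs}), their projections to each irreducible factor of $\Sigma$ are minuscule or zero. Each class of weights modulo the root lattice contains only one orbit of such weights \cite[VIII, \S7.3]{Bo}.
\end{proof}

\begin{lemma}\label{absorb}
Let $R$ and $A$ be subsystems, with $A$ of type $A_1$ or $A_2$. If $g\in W(A)$ preserves $R$ and is the identity on $R^\perp$, then $g\in W(R)$.
\end{lemma}

\begin{proof}
Assume $g\ne1$. After shrinking $A$, either $A$ has type $A_1$ or $g$ has order three. Then $\QQ A=(g-1)\Lambda_\QQ\subset\QQ R$, so some $\delta\in R$ is not orthogonal to $A$.

If $\delta\notin A$, it projects to a minuscule weight of $A$ by (\ref{cs}), so $\beta=g\delta-\delta$ is a root of $A$. From $\beta^2=-2$ we get $\delta\cdot g\delta=-1$, and hence $\beta=s_\delta(g\delta)\in R$. Thus $R$ meets $A$ in every case. The group generated by $g$ and $-1$ is transitive on $A$, so $A\subset R$.
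\end{proof}

Up to conjugacy, $E_7$ has thirteen irreducible subsystems \cite{Dy}. Two have type $A_5$; we write $A_5^*$ for the one not contained in an $A_7$.

\begin{prop}\label{table}
For an irreducible subsystem $R$, the orbits of $W(R)$ have the following lengths, where $a^b$ means $b$ orbits of length $a$. Here $r=8-\rk R$, the number of orbits in $\bar\Phi$ is $n$, and the number of fixed points in $\bar\Psi$ is $t$.
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{c|c|l|l|r|r|r}
R&r&\text{orbits in }\bar\Phi&\text{orbits in }\bar\Psi&n&t&n+t\\ \hline
E_7&1&63&28&1&0&1\\
A_7&1&28,\,35&28&2&0&2\\ \hline
E_6&2&27,\,36&1,\,27&2&1&3\\
D_6&2&1,\,30,\,32&12,\,16&3&0&3\\
A_6&2&7,\,21,\,35&7,\,21&3&0&3\\ \hline
D_5&3&1,\,10,\,16^2,\,20&1^2,\,10,\,16&5&2&7\\
A_5&3&1,\,6^2,\,15^2,\,20&1,\,6^2,\,15&6&1&7\\
A_5^*&3&1^3,\,15^4&6^3,\,10&7&0&7\\ \hline
D_4&4&1^3,\,8^6,\,12&1^4,\,8^3&10&4&14\\
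A_4&4&1^3,\,5^4,\,10^4&1^3,\,5^3,\,10&11&3&14\\ \hline
A_3&5&1^7,\,4^8,\,6^4&1^6,\,4^4,\,6&19&6&25\\
A_2&6&1^{15},\,3^{16}&1^{10},\,3^6&31&10&41\\
A_1&7&1^{31},\,2^{16}&1^{16},\,2^6&47&16&63
\end{array}
\]
The group $W(2A_1)$ has $35$ orbits in $\bar\Phi$ and $17$ orbits in $\bar\Psi$.
\end{prop}

\begin{proof}
We use two standard models of $E_7$. In the first, the roots are the vectors $\varepsilon_i-\varepsilon_j$ and $\frac12(\pm1,\dots,\pm1)$ of $\QQ^8$ with coordinate sum zero, and $\Psi$ consists of the vectors $\pm(\varepsilon_i+\varepsilon_j-\frac14\sum\varepsilon_l)$. So $\bar\Psi$ is the set of $28$ pairs in $\{1,\dots,8\}$, and $\bar\Phi$ consists of these pairs and the $35$ partitions into two quadruples.

For $m\le7$, the group $W(A_{m-1})=S_m$ has on the pairs one orbit of length $\binom m2$, then $8-m$ orbits of length $m$, and $\binom{8-m}2$ further fixed points. Represent a partition by its quadruple containing $8$. The orbits of partitions are then indexed by the subsets $J\subset\{m+1,\dots,7\}$ with $0\le3-|J|\le m$, and have length $\binom m{3-|J|}$. The group $S_8$ is transitive on pairs and on partitions. All subsystems $2A_1$ are conjugate, and $\langle(12),(34)\rangle$ has $17$ orbits of pairs and $(35+15+15+7)/4=18$ orbits of partitions.

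The second model comes from $D_6+A_1\subset E_7$. As a set with an action of $W(D_6)$, $\bar\Phi$ consists of a fixed point, the $30$ vectors $\varepsilon_i\pm\varepsilon_j\in\QQ^6$ up to sign, and the $32$ sign vectors with an even number of minus signs. The set $\bar\Psi$ consists of the $12$ vectors $\pm\varepsilon_i$ and the $16$ odd sign vectors up to sign. These sets split as follows:
\[
\begin{array}{c|cc|cc}
D_6&30&32&12&16\\ \hline
D_5&10,\,20&16^2&1^2,\,10&16\\
D_4&1^2,\,8^2,\,12&8^4&1^4,\,8&8^2\\
A_5^*=\{\varepsilon_i-\varepsilon_j\}&15^2&1^2,\,15^2&6^2&6,\,10
\end{array}
\]
Finally, $W(E_7)$ is transitive on both sets, and the non-trivial orbits of $W(E_6)$ are those of the $27$ lines and the $36$ double sixes of a cubic surface.
\end{proof}

\section{Conics touching an arbitrary plane quartic}\label{plane}

A ternary quartic form $f$ is of exactly one of the following kinds:
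\begin{itemize}
\item[(a)] $f=0$ is a reduced curve without a point of multiplicity four;
\item[(b)] $f=0$ consists of four distinct concurrent lines;
\item[(c)] $f=l^2q$, where $l\neq0$ is linear and $q$ is not a square;
\item[(d)] $f$ is a square.
\end{itemize}
In case (d) all reduced conics are touching.

In case (a) the double plane $w^2=f$ has rational double points, and its minimal resolution $S$ is a weak del Pezzo surface of degree two \cite[\S8.7]{Do}. The class $h$ is the pull-back of a line. Let $\Sigma\subset\Phi$ be the subsystem generated by the $(-2)$-curves. For smooth curves the next proposition gives the classical $28$ double tangents and $63$ families of conics.

\begin{prop}\label{kinda}
In case (a) the double tangents correspond bijectively to the $W(\Sigma)$-orbits in $\bar\Psi$. In particular, there are finitely many reducible touching conics. The smooth touching conics form irreducible one-parameter families, which correspond bijectively to the $W(\Sigma)$-orbits in $\bar\Phi\setminus\bar\Sigma$.
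\end{prop}

\begin{proof}
Call a class \emph{dominant} if it is non-negative on all $(-2)$-curves. Each $W(\Sigma)$-orbit has exactly one dominant element. We use three standard facts \cite[Ch.~8]{Do}. The negative curves on $S$ are the $(-2)$-curves and the $(-1)$-curves. The classes of the latter are the $\psi+\frac12h$ with $\psi\in\Psi$ dominant. A nef class $c$ with $c^2=0$ and $ch=2$ defines a pencil whose general member is a smooth rational curve.

The classes with $c^2=0$ and $ch=2$ are the $c=h+\alpha$ with $\alpha\in\Phi$. They are effective by Riemann--Roch and non-negative on $(-1)$-curves by (\ref{cs}). So $c$ is nef exactly when $\alpha$ is dominant. An irreducible member of the pencil maps either isomorphically onto a touching conic or two-to-one onto a line. The latter happens exactly when $h-c=-\alpha$ is effective. For dominant $\alpha$ this is equivalent to $\alpha\in\Sigma$.

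Conversely, let $C$ be a line or a smooth conic with $f|_C=V^2$. The equations $w=\pm V$ give smooth rational curves $D,D'\subset S$, possibly equal, and these are the only curves mapping onto $C$. By adjunction they are $(-1)$-curves if $C$ is a line, and members of pencils as above if $C$ is a conic. They are exchanged by the covering involution, and $D+D'\equiv(\deg C)h$ modulo $\ZZ\Sigma$. By Lemma~\ref{minuscule}, the corresponding $W(\Sigma)$-orbits in $\Psi$ or $\Phi\setminus\Sigma$ are negatives of each other. Both bijections follow.
\end{proof}

\begin{lemma}\label{kindbc}
In case (b) the double tangents are the lines through the common point, and the touching conics are the pairs of such lines. In case (c) the touching conics are the reduced conics $q=m^2$ with $m$ linear, which form an irreducible family of dimension three, together with a one-dimensional set of line pairs containing $l=0$.
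\end{lemma}

\begin{proof}
In case (b) write $f=f(x,y)$. A line or smooth conic on which $f$ is a square maps rationally to the elliptic curve $w^2=f(x,y)$. So $(x:y)$ is constant on it, and it is a line through the common point. The converse is clear.

In case (c), let $C$ be touching and not contain the line $l=0$. Then $q$ is a square on each component of $C$. Hence $q|_C=m^2|_C$ for a linear form $m$, and $q-m^2\ne0$ is an equation of $C$. Conversely, $f=(lm)^2$ on such a conic. If $q-m^2=\lambda(q-m'^2)$, then either $m'=\pm m$, or $q$ has rank two and $m$ vanishes at its singular point. So the family has dimension three. The remaining touching conics consist of $l=0$ and a line on which $q$ is a square.
\end{proof}

\section{Double tangents and their monodromy}\label{mono}

\subsection{Special planes}\label{special}

In this subsection $B$ is reduced and is not the union of four planes through a line. It then has at most one vertex. The \emph{kind} of a plane $H$ is that of $F|_H$.

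An irreducible surface other than a plane is \emph{developable} if its dual variety is a curve. It is then a cone, or the tangent surface of a non-planar curve, along which it is singular. Otherwise the dual is a surface, which is not a plane by biduality. In that case a general tangent plane is tangent to the smooth locus at just one point, and the section has an ordinary node there.

\begin{lemma}\label{planesb}
The planes of kind (b) not passing through a vertex form a set of dimension at most one. In particular, a general plane is of kind (a).
\end{lemma}

\begin{proof}
Let $x$ be the common point of the four lines in such a plane $H$. As $x$ is not a vertex, $H$ is a component of the tangent cone at $x$. So each $x$ gives finitely many planes. Either $x\in\Sing B$, or the second fundamental form of a non-planar component of $B$ vanishes at $x$. Both loci have dimension at most one. The last assertion follows because a general section is reduced.
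\end{proof}

Over a dense open set $U\subset\PV$, the minimal resolutions of the surfaces $Z_H$ form a smooth projective family. Fix a general $H_0\in U$, with fibre $S$ and $\Lambda=\Pic S$, and let $G\subset W(\Phi)$ be the monodromy group. It does not change when $U$ is shrunk. It permutes the $(-2)$-curves, so $\Gamma=W(\Sigma)\,G$ is a group.

\begin{lemma}\label{planescd}
The number of tropes is at most the number of double tangents in $H_0$ fixed by $G$. The closure of the set of planes of kind (c) consists of finitely many points and the following curves: the pencil of planes through each line in $\Sing B$, and the dual of each developable component of $B$.
\end{lemma}

\begin{proof}
Any finite set of tropes cuts a general plane in distinct double tangents, each fixed by the monodromy. This proves the first assertion; in particular, there are finitely many tropes.

A general plane of each listed curve is therefore of kind (c). Conversely, let $T\subset\PV$ be irreducible of positive dimension, with $F|_H=l^2q$ of kind (c) for general $H\in T$. If the line $l=0$ lies in $\Sing B$, it is constant and $T$ is its pencil. Otherwise $H$ is tangent along this line to a non-planar component $B'$, and is determined by the line. These lines are then dense in $B'$, so $B'$ is developable with dual $T$.
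\end{proof}

\subsection{The monodromy group of a normal quartic}

For the rest of Section~\ref{mono}, $B$ is normal and not a cone. Then $B$ is not developable and $\Sigma=\emptyset$. We can take $U=\PV\setminus\Delta$ with
\[
\Delta=B^\vee\cup\bigcup_{p\in\Sing B}p^\vee,
\]
where $B^\vee$ is the dual surface and $p^\vee$ is the set of planes through $p$.

A general plane in $B^\vee$ misses $\Sing B$ and cuts a curve with one node. By the Picard--Lefschetz formula \cite{La}, a meridian of $B^\vee$ acts on $\Lambda$ as a reflection $s_\delta$. Let $R$ be the set of all roots $\pm\delta$ obtained in this way. The meridians of the irreducible surface $B^\vee$ are conjugate, and $s_\delta\delta=-\delta$. Hence \emph{$R$ is a non-empty subsystem and a single $G$-orbit}. We call its conjugacy class the \emph{type} of $B$.

Let $g_p\in G$ be the monodromy along a meridian of $p^\vee$. We must show that these elements add nothing to $W(R)$. The first step is a standard application of the Radon transform.

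\begin{lemma}\label{radon}
$G$ acts trivially on $R^\perp$.
\end{lemma}

\begin{proof}
Let $a$ and $b$ be the projections of the incidence variety to $\PP^3$ and $\PV$. By a theorem of Brylinski (\cite[\S5]{Br}; see also \cite[Ch.~IV]{KW}), the functor
\[
K\longmapsto \widehat K={}^pH^0(\mathbf Rb_*a^*K[2])
\]
induces an equivalence between the categories of perverse sheaves modulo constant ones. In particular, if $K$ is simple and non-constant, then $\widehat K$ has exactly one non-constant composition factor.

Let $\mathcal L$ be the anti-invariant part of $\pi_*\CC$. On $\PP^3\setminus B$ it is a non-trivial local system of rank one. Let $K$ be the intermediate extension of this local system, shifted by $3$; it is simple. Outside $\Sing B$ we have $K=\mathcal L[3]$, since the local monodromy around $B$ is $-1$. The planes in $U$ miss $\Sing B$. By proper base change, $\widehat K|_U$ is therefore the shifted local system with fibre $H^2(S,\CC)^-=h^\perp\otimes\CC$.

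So this representation of the finite group $G$ has at most one non-trivial irreducible summand. The subrepresentation $\CC R$ contains one, and its orthogonal complement is consequently trivial.
\end{proof}

\begin{lemma}\label{local}
For all $p\in\Sing B$ with at most one exception, $g_p$ lies in the Weyl group of a subsystem of type $A_1$ or $A_2$.
\end{lemma}

\begin{proof}
A general plane section through $p$ is smooth outside $p$. Suppose it has a singularity $A_{m-1}$ at $p$. Over a disc transversal to $p^\vee$, with parameter $\epsilon$, the surfaces $Z_H$ have the local form
\[
w^2=u^2+\prod_{i=1}^m\bigl(x-x_i(\epsilon)\bigr).
\]
The vanishing cycles form a subsystem $A_{m-1}$, and $g_p\in W(A_{m-1})=S_m$ is the permutation of the roots $x_i$ around $\epsilon=0$; see \cite[Part I]{AGV}. This settles the points where the general section has a node or an ordinary cusp. Call the other singular points \emph{bad}. If $f_2+f_3+f_4$ is the expansion of $F$ at a bad point, then either $f_2=0$, or $f_2=l^2$ with $l\mid f_3$.

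It suffices to show that $g_p=1$ whenever $p$ is bad and there is a second bad point $p'$. Choose coordinates $(x:y:z:v)$ with $p=(0:0:0:1)$ and $p'=(0:0:1:0)$. Then
\[
F=\sum_{0\le i,j\le2}c_{ij}(x,y)\,z^iv^j,\qquad\deg c_{ij}=4-i-j.
\]
The quadratic terms $c_{22}z^2+c_{12}z+c_{02}$ at $p$ and $c_{22}v^2+c_{21}v+c_{20}$ at $p'$ are squares. If $c_{22}=0$, then $c_{12}=c_{21}=0$ and $B$ is singular along $x=y=0$, which is excluded. So we may take $c_{22}=1$. After adding linear forms in $x,y$ to $z$ and $v$, the two quadratic terms are $z^2$ and $v^2$. The cubic terms are now $zc_{11}+c_{01}$ and $vc_{11}+c_{10}$, so badness gives $c_{01}=c_{10}=0$. Thus
\[
F=(zv+\tfrac12c_{11})^2+k(x,y)
\]
with a binary quartic $k$. It has four distinct roots, since otherwise $B$ would be singular along a curve.

In the chart $v=1$, consider the planes $y+bz=\epsilon$, where $b$ and the coordinates $x,y$ are general. The functions $z+\frac12c_{11}$, $x$ and $\epsilon$ are local coordinates at $p$. The Morse lemma with parameters $x,\epsilon$ gives $F=u^2+\varphi(x,\epsilon)$, where $\varphi$ has initial form $k(x,\epsilon)$. Hence $\varphi=0$ has four smooth branches transversal to $\epsilon=0$. The roots $x_i(\epsilon)$ are single-valued, and $g_p=1$.
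\end{proof}

\begin{theorem}\label{weyl}
$G=W(R)$, and $R$ is irreducible.
\end{theorem}

\begin{proof}
Let $L\subset\PV$ be a general line through $H_0$. By Zariski's theorem \cite{La}, $\pi_1(L\setminus\Delta)$ maps onto $G$. This group is generated by loops around the points of $L\cap\Delta$ whose product is $1$, so any one loop can be omitted. Since $L$ meets each plane $p^\vee$ only once, we can omit the loop belonging to the exception in Lemma~\ref{local}. Each remaining generator is a reflection in a root of $R$, or lies in $W(R)$ by Lemmas~\ref{radon}, \ref{local} and \ref{absorb}. So $G=W(R)$. Finally, $R$ is irreducible because it is a single $W(R)$-orbit.
\end{proof}

\subsection{Divisors, tropes and symmetroids}

We now read off the type from the geometry of $B$. A general plane in $B^\vee$ cuts a one-nodal quartic, which is integral. A general plane in $p^\vee$ also cuts an integral curve, by Bertini's theorem, since the projection of $B$ from $p$ is dominant. Therefore
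\begin{equation}\label{integral}
B\cap H\text{ is integral for $H$ outside a subset of codimension two in }\PV.
\end{equation}

Let $L$ be a general pencil of planes, and let $S_\eta$ and $C_\eta$ be the generic members, over $\CC(L)$, of the induced pencils on $Z$ and $B$. Blow up the base curve in $Z$ and the four base points in $B$, with exceptional divisors $E$ and $E_1,\dots,E_4$. All fibres over $L$ are integral. Writing $h$ also for the hyperplane classes, we get
\begin{equation}\label{pic}
\Pic S_\eta=\frac{\Cl(Z)\oplus\ZZ E}{\ZZ(h-E)},\qquad
\Pic C_\eta=\frac{\Cl(B)\oplus\bigoplus\ZZ E_i}{\ZZ(h-\sum E_i)}.
\end{equation}
The base loci give rational points on $S_\eta$ and $C_\eta$. So these groups are the Galois invariants of the geometric Picard groups.

The next proposition links our root systems with those of \cite{Pr}, where the planes in $Z$ are related to exceptional classes in $\Cl(Z)$.

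\begin{prop}\label{class}
\begin{enumerate}
\item Restriction identifies $\Cl(Z)$ with $\Lambda^G$. Hence $r=8-\rk R$.
\item Let $c\in\Lambda^G$ be the class of a $(-1)$-curve, or $c=h+\alpha$ with $\alpha\in\Phi$. Then every member of $|c|$ is cut out on $S$ by an effective divisor of $Z$.
\item The number of tropes is the number $t$ of fixed points of $W(R)$ in $\bar\Psi$.
\end{enumerate}
\end{prop}

\begin{proof}
The first assertion follows from (\ref{pic}) and Theorem~\ref{weyl}.

For the second, we claim that $H^1(S,c-jh)=0$ for $j\ge1$. If $j=1$ and $c=h+\alpha$, this follows from $\chi(\alpha)=h^0(\alpha)=h^2(\alpha)=0$. Otherwise $jh-c$ is the image of $c$ under the covering involution plus a non-negative multiple of $h$. It is thus the class of a reduced connected curve, and the claim follows from $H^1(\OO_S)=0$.

Let $D\in\Cl(Z)$ restrict to $c$. The surface $S$ lies in the smooth locus of $Z$, and by the claim the maps
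\[
H^1(Z,D-(j+1)h)\longrightarrow H^1(Z,D-jh)
\]
are surjective for $j\ge1$. These groups vanish for $j\gg0$, because $\OO_Z(D)$ has depth at least two at closed points. Hence $H^1(Z,D-h)=0$, and all sections of $c$ lift to $Z$.

For the third assertion, let $\pm\psi$ be a fixed point. No reflection sends $\psi$ to $-\psi$, by (\ref{cs}) and $\psi^2=-\frac32$. So the $(-1)$-curve of class $\psi+\frac12h$ is invariant, and it is cut out by an effective divisor $D$ with $Dh^2=1$. This divisor maps birationally onto a plane, which is therefore a trope. Thus every fixed double tangent is cut out by a trope. Lemma~\ref{planescd} gives the opposite inequality.
\end{proof}

For nodal quartics, the following criterion is closely related to Catanese's theory of even sets of nodes \cite{Ca}.

\begin{prop}\label{symm}
$B$ is a symmetroid if and only if $R$ lies in a subsystem of type $A_7$.
\end{prop}

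\begin{proof}
The curve $B\cap H_0$ has $36$ theta characteristics without sections. The monodromy acts on them through $W(\Phi)$, and their stabilisers are the conjugates of $\{\pm1\}\times W(A_7)$; see \cite[Ch.~IX]{DO}. For $\sigma\in W(A_7)=S_8$, the fixed space of $-\sigma$ in $h^\perp$ has dimension at most four, so $-\sigma$ is not a reflection. By Theorem~\ref{weyl}, $R$ lies in an $A_7$ exactly when one of these theta characteristics is invariant.

If $F=\det M$ with $M$ symmetric, the cokernel of $M:\OO(-2)^4\to\OO(-1)^4$ induces such a theta characteristic on every smooth section. It is invariant.

Conversely, let $\theta$ be invariant. By (\ref{pic}) it is represented by $D+\sum a_iE_i$ with $D\in\Cl(B)$ and $a_1=0$. The relation $2\theta=h$ forces $a_i=0$ for all $i$ and $2D=h$ in $\Cl(B)$. The reflexive sheaf $\FF=\OO_B(D)$ is Cohen--Macaulay, and a general section of $B$ gives exact sequences
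\[
0\longrightarrow\FF(j-1)\longrightarrow\FF(j)\longrightarrow\theta(j)\longrightarrow0.
\]
They show that $H^0(\FF)=0$, and that $H^1(\FF(j-1))\to H^1(\FF(j))$ is injective for $j\le0$ and surjective for $j\ge0$.

We claim that $N=H^1(\FF(-1))$ is zero. Since $\omega_B=\OO_B$ and $\FF(-1)=\OO_B(-D)$, Serre duality gives $N^*=H^1(\FF)$. Multiplication $N\to N^*$ by a linear form $l$ is the bilinear form $(x,y)\mapsto\operatorname{tr}(l\cdot x\cup y)$, where $x\cup y\in H^2(\OO_B(-1))$. It is alternating, because $x$ and $y$ have odd degree. Its kernel is $H^0(\mathcal G)$, where $\mathcal G$ is the restriction of $\FF$ to $C=B\cap\{l=0\}$. The kernel is zero for general $l$.

If $N\ne0$, the Pfaffian of this form vanishes on a surface in $\PV$. By (\ref{integral}) there is then an integral curve $C$ with $h^0(\mathcal G)\ge2$. But $\mathcal G$ is torsion-free of rank one with $\chi(\mathcal G)=0$, so a non-zero section has cokernel of length two. Dualising gives $\mathcal Hom(\mathcal G,\omega_C)=\mathcal I_\xi(1)$ for a subscheme $\xi\subset C$ of length two. Exactly one line contains $\xi$, so $h^0(\mathcal G)=h^1(\mathcal G)=h^0(\mathcal I_\xi(1))=1$. This contradiction proves the claim.

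It follows that $H^1(\FF(j))=0$ for all $j$. Also $H^0(\FF)=H^2(\FF(-1))=0$. A Cohen--Macaulay sheaf with these vanishings has a linear minimal resolution \cite[Prop.~1.11]{Be}, here
\[
0\longrightarrow\OO(-2)^4\stackrel{M}{\longrightarrow}\OO(-1)^4\longrightarrow\FF\longrightarrow0.
\]
The symmetric form $\FF\otimes\FF\to\OO_B(1)$ identifies $\FF$ with $\mathcal Hom(\FF,\OO_B(1))$, so $M$ can be chosen symmetric \cite[Theorem B]{Be}. Its determinant is an equation of $B$.
\end{proof}

\begin{cor}\label{bitangents}
The components of the variety of double tangents of $B$ are surfaces, and correspond bijectively to the $W(R)$-orbits in $\bar\Psi$.
\end{cor}

\begin{proof}
For a given component, the pairs $(\ell,H)$ with $\ell\subset H$ form an irreducible variety of dimension at least three, by Lemma~\ref{dim}. There are finitely many planes of kinds (c) and (d). The pairs with $H$ of kind (b) form a set of dimension at most two, by Lemmas~\ref{kindbc} and \ref{planesb}. So the variety of pairs is generically finite and dominant over $\PV$, and the assertion follows from Proposition~\ref{kinda} and Theorem~\ref{weyl}.
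\end{proof}

\section{The components of the space of touching conics}\label{conics}

\subsection{Reduced quartics}

\begin{prop}\label{structure}
Let $B$ be reduced and not the union of four planes through a line. With the notation of Section~\ref{special}, the irreducible components of $X$ are:
\begin{enumerate}
\item one component dominating $\PV$ for each $\Gamma$-orbit in $\bar\Phi\setminus\bar\Sigma$;
\item if $B$ is a cone, the closure of the set of pairs of lines through the vertex;
\item one component for each line in $\Sing B$ and for each developable component of $B$, lying over the corresponding curve of Lemma~\ref{planescd};
\item for each trope, the $\PP^5$ of all conics in it.
\end{enumerate}
The components in the first three items have dimension four.
\end{prop}

\begin{proof}
Let $Y$ be a component of $X^\circ$, let $T\subset\PV$ be the closure of its image, and let $d$ be the dimension of its general fibre. By Lemma~\ref{dim}, $d+\dim T\ge4$. We distinguish cases by the kind of a general plane of $T$.

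For kind (a), Proposition~\ref{kinda} gives $d\le1$, so $d=1$ and $T=\PV$. Such components correspond to the monodromy orbits of the one-parameter families in a general plane, that is, to the $\Gamma$-orbits in $\bar\Phi\setminus\bar\Sigma$.

For kind (b), Lemma~\ref{kindbc} gives $d\le2$, so $\dim T\ge2$. By Lemma~\ref{planesb}, $T$ consists of the planes through a vertex, and $Y$ is as in item 2.

For kind (c) we have $d\le3$. So $T$ is one of the curves of Lemma~\ref{planescd}, and $d=3$. The general fibre of $X^\circ$ over $T$ has exactly one component of dimension three, so $T$ determines $Y$.

For kind (d), $T$ is one of the finitely many tropes, and $Y$ is as in item 4.

Conversely, the listed sets are distinct irreducible subsets of $X$ of the stated dimensions. None of the four-dimensional ones lies over a single plane, so there are no inclusions among them. Hence all are components.
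\end{proof}

\subsection{Normal quartics}

\begin{theorem}\label{list}
Let $B$ be a normal quartic surface.
\begin{enumerate}
\item If $B$ is not a cone, its type is one of the thirteen subsystems of Proposition~\ref{table}. The type is determined by $r$, by the number of tropes, and by whether $B$ is a symmetroid. The space $X$ has $n$ components of dimension four and $t$ components of dimension five. The former correspond to the orbits in $\bar\Phi$, and the length of an orbit is the number of one-parameter families which the component has in a plane outside $\Delta$. The latter consist of all conics in a trope.
\item If $B$ is a cone, then $r=8$, and $X$ has $65$ components of dimension four and $28$ of dimension five.
\end{enumerate}
\end{theorem}

\begin{proof}
If $B$ is not a cone, items 2 and 3 of Proposition~\ref{structure} do not occur. The assertions follow from Theorem~\ref{weyl} and Propositions~\ref{table}, \ref{class} and \ref{symm}.

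If $B$ is a cone, projection from the vertex identifies all smooth surfaces $Z_H$, so $G=1$. The first formula in (\ref{pic}) remains valid, since a general pencil contains no trope, and it gives $r=8$. The tropes are the $28$ planes joining the vertex to the double tangents of a smooth section. As $B$ is developable, the four items of Proposition~\ref{structure} contribute $63$, $1$, $1$ and $28$ components.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For $r=1,\dots,8$ the numbers $r(r^2+5)/6$ are
\[
1,\ 3,\ 7,\ 14,\ 25,\ 41,\ 63,\ 92.
\]
They agree with the last column of Proposition~\ref{table}, except in type $A_7$, where there are two components. By Proposition~\ref{symm}, this is the case of symmetroids with $r=1$. Cones have $93$ components.
\end{proof}

\noindent\textbf{Remark.}
All thirteen types occur. The twelve types other than $A_7$ are realised by the del Pezzo threefolds of degree two in \cite{Pr,KP}, with a smooth one for $E_7$. A general symmetroid has $r=1$ \cite[\S3.1]{Ok} and so has type $A_7$. The quartics with $r=7$ are the Kummer surfaces \cite{Pr}. If $B$ has only nodes, say $s$ of them, then the defect formula of Clemens \cite{Cl} gives $r=s-9+h^0(\mathcal I_{\Sing B}(2))$.

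\begin{cor}[Hadan's conjecture]
For the 13-nodal quartics $Q^2=E_1E_2E_3E_4$ of \cite{Ha}, the only components of $X$ lying over $\Delta$ are the spaces of conics in the four planes $E_i=0$.
\end{cor}

\begin{proof}
By \cite{Ha} we have $n=10$. So the type is $D_4$, and there are exactly four tropes.
\end{proof}

We can also enumerate the families of curves in $Z$ having the normal bundle of a twistor line.

\begin{cor}
Let $B$ be normal and not a cone. The components of the space of smooth rational curves in $Z\setminus\Sing Z$ with normal bundle $\OO(1)^{\oplus2}$ correspond bijectively to the $W(R)$-orbits of length greater than one in $\Phi$.
\end{cor}

\begin{proof}
Such a curve $D$ has $hD=2$. It maps isomorphically onto a conic, because the preimage of a line has arithmetic genus one. Its deformations form a smooth four-dimensional family covering $Z$. By Theorem~\ref{list}, a general deformation lies in a smooth $Z_H$, and hence in a pencil $|h+\alpha|$.

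The smooth members of these pencils form one irreducible four-dimensional family for each orbit in $\Phi$. Their normal bundles are extensions of $\OO(2)$ by $\OO$, so they are $\OO(1)^{\oplus2}$ or $\OO\oplus\OO(2)$. If $\alpha$ is invariant, $D$ is a complete intersection by Proposition~\ref{class}, and the extension splits.

Conversely, suppose that it splits for a general member. Then a component of the two-dimensional family of members through a general point $z$ sweeps out only a surface $M$. A general plane $H$ through $\pi(z)$ contains the image of one of these curves $D$, so the projection from $\pi(z)$ is dominant on $M$. By Bertini's theorem $M\cap Z_H$ is integral, and therefore equals $D$. Hence the class of $D$ is invariant.
\end{proof}

\subsection{Arbitrary quartics}

\begin{proof}[Proof of Theorem~\ref{bound}]
For normal $B$, the theorem follows from Theorem~\ref{list} and the remark above. We show that a non-normal quartic gives at most $78$ components, and at most $60$ if it is not a cone.

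If $F$ is a square, then $X=P$. If $F=L^2Q$ with $Q$ not a square, Lemma~\ref{kindbc} shows that $X^\circ$ is the union of the following sets of reduced conics:
\begin{itemize}
\item those in the plane $L=0$;
\item those in a plane on which $Q$ is a square;
\item those given in their plane by $Q=m^2$;
\item those consisting of a line in $L=0$ and a line outside it on which $Q$ is a square.
\end{itemize}
The planes on which $Q$ is a square form an irreducible curve or the empty set, and the lines on which $Q$ is a square form an irreducible variety. So each of the four sets is irreducible or empty.

If $B$ consists of four distinct planes through a line, the elliptic curve argument of Lemma~\ref{kindbc} gives two components. They consist of the conics coplanar with that line, and of the line pairs with singular point on it.

In the remaining cases Proposition~\ref{structure} applies, and $\Sigma\neq\emptyset$. By Lemma~\ref{planescd} and Proposition~\ref{kinda}, the number of tropes is at most the number of $\Gamma$-orbits in $\bar\Psi$. A reduced plane quartic has at most six singular points, so $\Sing B$ contains at most six lines. There are at most two developable components. Hence $X$ has at most
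\[
|\bar\Phi/\Gamma|+|\bar\Psi/\Gamma|+8
\]
components, plus one if $B$ is a cone. Since $\Gamma$ contains a reflection, Proposition~\ref{table} bounds the total by $47+22+9=78$.

Now let $B$ not be a cone. We claim that $\Gamma$ contains two distinct reflections. This is clear unless $\Sigma$ has type $A_1$. In that case $B$ is irreducible, and outside a finite set it is smooth except for a line $\ell$ of normal crossings. It is not developable, as it is neither a cone nor singular along a non-planar curve. A general tangent plane therefore misses the finite set, meets $\ell$ transversally, and cuts a curve with exactly one further node. Blowing up $Z$ along the reduced preimage of $\ell$ resolves the nodes over $\ell$ simultaneously for all nearby planes. The further node gives a Picard--Lefschetz reflection in $G$. It preserves the $(-2)$-curve, so it does not lie in $W(\Sigma)$. This proves the claim.

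Thus $\Gamma$ contains $W(A_2)$ or $W(2A_1)$. By Proposition~\ref{table}, $X$ has at most $\max(31+16,\,35+17)+8=60$ components.
\end{proof}

\noindent\textbf{Remark.}
For non-normal quartics, Proposition~\ref{structure} lists all components that do not dominate $\PV$ and reduces the others to the group $\Gamma$. We have not classified the groups $\Gamma$ occurring there, and so obtain no closed formula in that case. The intermediate bounds $78$ and $60$ are not claimed to be sharp.

\end{document}
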